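\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Ka}{\mathrm{Ka}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The curvature G-equation at small Karlovitz number]{Effective burning velocity for the curvature G-equation in all dimensions at small Karlovitz number}
\author{Claude}
\date{Autonomous unpublished manuscript}

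\begin{abstract}
We study the G-equation with curvature and strain effects in a periodic, possibly unsteady, incompressible flow in $\R^n$. We prove that the effective burning velocity exists, and that the equation homogenizes, when a Karlovitz number is below a dimensional constant. For the curvature G-equation this number is the Markstein length times the Lipschitz constant of the flow, and the amplitude of the flow is arbitrary. In particular, every such flow in three dimensions has an effective burning velocity for all small Markstein lengths. For $n\geq3$, known counterexamples show that the condition is optimal up to the value of the constant.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{A flame propagation model}
A thin premixed flame is carried by the ambient fluid and at the same time burns into the fresh gas. Let $V$ be the velocity of the fluid, $\nu$ the unit normal pointing out of the burnt region, and $\kappa=\Div\nu$ the mean curvature of the front. With the laminar flame speed normalized to $1$, the standard law for the normal velocity is
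\[
v_\nu=\big(1+\nu\cdot B\nu-d\kappa\big)_++V\cdot\nu ,
\]
see \cite{P,XYR}. Here $d>0$ is the Markstein length, and the cutoff $(\cdot)_+$ prevents burnt gas from becoming unburnt. The choice $B=0$ gives the \emph{curvature G-equation}. The choice $B=dS$, where $S=(DV+DV^\top)/2$ is the strain rate, gives the full model with both curvature and strain. If the burnt region is $\{G<0\}$, then
\begin{equation}\label{eq:G}
G_t+\left(1+\frac{DG\cdot B\,DG}{|DG|^2}-d\,\Div\frac{DG}{|DG|}\right)_+|DG|+V\cdot DG=0
\quad\text{in }\R^n\times(0,\infty).
\end{equation}

We always assume the following.
\begin{itemize}
\item $n\geq2$, and $V(x,t)$, $B(x,t)$ are $\Z^n$-periodic in $x$ and $T$-periodic in $t$ for some $T>0$.
\item $V:\R^n\times\R\to\R^n$ is continuous, Lipschitz in $x$ uniformly in $t$, and $\Div V=0$.
\item $B$ is Lipschitz, with values in the symmetric $n\times n$ matrices.
\end{itemize}
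For $p\in\R^n$, let $G_p$ be the viscosity solution to \eqref{eq:G} with $G_p(x,0)=p\cdot x$. The basic question about the model is whether $-G_p(x,t)/t$ tends to a constant $\ol H(p)$ as $t\to\infty$. This constant is the \emph{effective burning velocity}.

For $d=0$ and $B=0$, it exists in every dimension \cite{CNS,XY}. For the curvature G-equation, it exists in planar cellular flows \cite{GLXY}, but it fails to exist in strong shear flows when $n\geq3$ \cite{MMTXY}. Its existence in genuinely three-dimensional flows, such as the Arnold--Beltrami--Childress (ABC) flow, is asked in \cite[Question 3]{GLXY} and \cite[Question 2]{MMTXY}. To our knowledge, it was not known for such flows when $|V|$ exceeds the laminar speed, however small $d>0$ is. We answer the question for all flows in the regime where the flame is thin compared with the scale on which the flow varies. This is the regime for which the model is intended.

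\subsection{Main results}
Define the Karlovitz number
\[
\Ka:=d\|DV\|+\|B\|+d\|DB\|+d\|B_t+V\cdot DB\|,
\]
where all norms are supremum norms. For the curvature G-equation, $\Ka=d\|DV\|$. Our hypothesis is
\begin{equation}\label{eq:K1}
\Ka<c_n,
\end{equation}
where $c_n\in(0,1/8]$ is a constant, fixed in Section \ref{sec:speed}, that depends only on $n$. For more regular flows we can use instead the explicit condition
\begin{equation}\label{eq:K2}
B=0\quad\text{and}\quad 12\,n\,d\,\|S\|+8\,n^2d^2\|D^2V\|<1.
\end{equation}
Neither condition involves $\|V\|$ or the periods.

The first result says that the front always advances into the fluid at a definite speed.

\begin{theorem}\label{thm:speed}
Assume \eqref{eq:K1} or \eqref{eq:K2}. Then, for every $p\in\R^n$, $G_p$ is a viscosity subsolution to
\[
G_t+\tfrac12|DG|+V\cdot DG=0\qquad\text{in }\R^n\times(0,\infty).
\]
Moreover, $G_p$ also solves \eqref{eq:G} with the cutoff removed.
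\end{theorem}

From this we obtain the effective burning velocity, with a bounded error.

\begin{theorem}\label{thm:average}
Assume \eqref{eq:K1} or \eqref{eq:K2}. There is a continuous, positively $1$-homogeneous function $\ol H:\R^n\to\R$ such that
\begin{equation}\label{eq:main}
\big|G_p(x,t)-p\cdot x+\ol H(p)t\big|\leq C|p|\qquad\text{for all }x,p\in\R^n,\ t\geq0,
\end{equation}
where $C$ depends only on $n$, $T$ and $\|V\|$. Furthermore, $\ol H(p)\geq\langle V\rangle\cdot p+|p|/2$, where $\langle V\rangle$ is the space-time average of $V$.
\end{theorem}

We next consider general initial fronts. For $\ep\in(0,1)$, let $G_\ep$ be the solution to \eqref{eq:G} with $V$, $B$, $d$ replaced by $V(x/\ep,t/\ep)$, $B(x/\ep,t/\ep)$, $\ep d$, and with $G_\ep(\cdot,0)=g$.

\begin{theorem}\label{thm:hom}
Assume \eqref{eq:K1} or \eqref{eq:K2}, and let $g$ be bounded and uniformly continuous. As $\ep\to0$, $G_\ep$ converges locally uniformly on $\R^n\times[0,\infty)$ to the viscosity solution to
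\begin{equation}\label{eq:eff}
\ol G_t+\ol H(D\ol G)=0,\qquad \ol G(\cdot,0)=g.
\end{equation}
\end{theorem}

Every fixed flow is covered once $d$ is small.

\begin{corollary}\label{cor:small}
Fix $V$. Let $B=0$, or let $B=dS$ and assume that $S$ is Lipschitz. There is $d_0>0$ such that the conclusions of Theorems \ref{thm:speed}--\ref{thm:hom} hold for all $d\in(0,d_0)$. As $d\to0$, $\ol H$ converges locally uniformly to the effective burning velocity of the inviscid equation $G_t+|DG|+V\cdot DG=0$.
\end{corollary}

\begin{remark}\label{rem:sharp}
For $n\geq3$ and $B=0$, condition \eqref{eq:K1} is optimal up to the value of $c_n$. Indeed, by \cite[Theorem 1.1]{MMTXY}, there are a smooth steady shear flow $V$ and a vector $p$ for which, with $d=1$, $-G_p/t$ does not tend to a constant. For $k\in\N$, the function $G_p(kx,kt)/k$ solves \eqref{eq:G} with the flow $V(kx)$ and $d=1/k$. So the same failure occurs for arbitrarily small $d$, at one fixed value of $d\|DV\|$. We do not determine the best constant, and we make no claim about flows that satisfy neither \eqref{eq:K1} nor \eqref{eq:K2}.
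\end{remark}

\begin{example}
Let $B=0$ and consider the ABC flow
\[
V=(a\sin x_3+c\cos x_2,\ b\sin x_1+a\cos x_3,\ c\sin x_2+b\cos x_1),
\]
with $0<a,b,c\leq M$. Condition \eqref{eq:K2} is scale invariant, so the period $2\pi$ causes no difficulty. We have $\|S\|\leq\sqrt3M$ and $\|D^2V\|\leq M$. Hence the effective burning velocity exists whenever $d\leq1/2$ and $Md\leq1/100$.
\end{example}

\subsection{Relevant literature}
Our starting point is the argument of Mitake and Tran \cite{MT} for spirals moving by forced mean curvature flow, which builds on \cite{JKMT,GMOT} and is related to the earlier estimate of Lions and Souganidis \cite{LS}. At a point where a level set is almost at rest, its mean curvature is close to the forcing. The Cauchy--Schwarz inequality then makes the second fundamental form large, and this is a coercive term in the Bernstein method. The resulting time-uniform bound, together with subadditivity, yields a single growth rate.

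For \eqref{eq:G} the forcing is $1+\nu\cdot B\nu+V\cdot\nu$. It vanishes for some $\nu$ in a strong flow, so this argument gives no Lipschitz bound. We apply the same coercivity to the speed of the front \emph{relative to the fluid}. Under \eqref{eq:K2} the maximum principle suffices. Under \eqref{eq:K1} the second derivatives of $V$ are not controlled, and we integrate against a Gaussian weight that travels with the fluid. This adapts Huisken's monotonicity formula \cite{H} and its use as a maximum principle in \cite{EH}. The graphical approximation is that of Evans and Spruck \cite{ES}. The use of incompressibility through an isoperimetric inequality comes from Cardaliaguet, Nolen and Souganidis \cite{CNS}.

The closest results are \cite{GLXY} and \cite{MMTXY}, both for steady flows and $B=0$. They rely, respectively, on a game along planar streamlines and on a reduction to a minimal surface type equation. For the first order equation with strain alone, Caprio \cite{Ca} recently showed that homogenization can fail in the cellular flow. The survey \cite{XYR} treats curvature and strain separately, and we know of no earlier existence result for the two combined in general flows. For forced mean curvature flow without drift, see \cite{LS,CM}. Caffarelli and Monneau \cite{CM} pointed out that the usual perturbed test function method does not apply directly to the curvature operator. We avoid it by a blow-up argument in the spirit of \cite{BS}.

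\subsection*{Organization of the paper}
Section \ref{sec:speed} contains the main estimate and the proof of Theorem \ref{thm:speed}. Theorem \ref{thm:average} is proved in Section \ref{sec:average}. Section \ref{sec:hom} contains the proofs of Theorem \ref{thm:hom} and Corollary \ref{cor:small}.

\subsection*{Notations}
We write $\T^n=\R^n/\Z^n$ and sum over repeated indices. The symbol $D$ denotes the spatial derivative, and matrices carry the operator norm. Thus $\|DB\|=\sup_{|e|=1}\|\partial_eB\|$, and we set $\|D^2V\|=\sup_{|e|=1}\|\partial_e^2V\|$. On a hypersurface, $\nabla$, $\Delta$, $\Div_\Sigma$ are the tangential operators, $d\mu$ is the area element, and $e_1,\dots,e_n$ is an orthonormal tangent frame. The second fundamental form is $A_{ij}=\nabla_{e_i}\nu\cdot e_j$, and $|A|^2=A_{ij}A_{ij}$.

\section{A lower bound on the local burning speed}\label{sec:speed}

\subsection{Approximation}
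With or without the cutoff, \eqref{eq:G} has the form $G_t+F(x,t,DG,D^2G)=0$. Here $F$ is geometric, degenerate elliptic, continuous where $DG\neq0$, and
\[
|F(x,t,q,X)-F(y,t,q,X)|\leq C|x-y||q|.
\]
We use the following standard facts about such equations \cite{GGIS,G}.
\begin{itemize}
\item[(V1)] A continuous nondecreasing function of a subsolution is a subsolution, and likewise for supersolutions.
\item[(V2)] Let $U_1$ be an upper semicontinuous subsolution and $U_2$ a lower semicontinuous supersolution. If $U_1(\cdot,0)\leq g\leq U_2(\cdot,0)$ for a uniformly continuous $g$, then $U_1\leq U_2$. (One reduces to bounded functions by (V1).) For each such $g$ there is a unique continuous solution with initial value $g$.
\item[(V3)] Upper half-relaxed limits of subsolutions are subsolutions, and likewise for lower limits of supersolutions. This also applies if $V,B,d$ converge uniformly, and to the approximation \eqref{eq:approx} below as $\delta\to0$, since test functions with zero gradient may be assumed to have zero Hessian.
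\end{itemize}

For $\delta\in(0,1)$, let $V^\delta$, $B^\delta$ be standard space-time mollifications of $V$, $B$. They are periodic, and $\Div V^\delta=0$. Since $V$ is uniformly continuous and $DB$ is bounded,
\[
V^\delta\cdot DB^\delta-(V\cdot DB)^\delta\to0\quad\text{uniformly as }\delta\to0.
\]
The other norms in \eqref{eq:K1} and \eqref{eq:K2} do not increase under mollification. So whichever of the two conditions we assume also holds for $V^\delta,B^\delta$ when $\delta$ is small. We consider only such $\delta$.

Write $w=(\delta^2+|DG^\delta|^2)^{1/2}$ and consider the equation without cutoff
\begin{equation}\label{eq:approx}
\begin{cases}
G^\delta_t+\sigma w+V^\delta\cdot DG^\delta=0,\qquad G^\delta(x,0)=p\cdot x,\\[1mm]
\displaystyle\sigma:=1+\frac{DG^\delta\cdot B^\delta DG^\delta}{w^2}-d\,\Div\frac{DG^\delta}{w}.
\end{cases}
\end{equation}
This is a quasilinear parabolic equation for $v^\delta=G^\delta-p\cdot x$ on $\T^n$. Differentiating it and evaluating at a spatial maximum of $w$ shows that $\max w$ grows at most exponentially in time. The equation is therefore uniformly parabolic on bounded time intervals, and it has a smooth solution on $\T^n\times[0,\infty)$ by the classical theory \cite{Li}.

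At a spatial extremum of $v^\delta$ we have $DG^\delta=p$, and the second order term has a sign. Hence, with $L=(\|V\|+2)(|p|+\delta)$ and $0\leq t_1\leq t_2$,
\begin{equation}\label{eq:crude}
\min v^\delta(\cdot,t_1)-L(t_2-t_1)\leq v^\delta(\cdot,t_2)\leq\max v^\delta(\cdot,t_1)+L(t_2-t_1).
\end{equation}

Theorem \ref{thm:speed} will follow from the next estimate.

\begin{proposition}[A priori estimate]\label{prop:sigma}
There is $c_n\in(0,1/8]$ such that, if $V^\delta,B^\delta$ satisfy \eqref{eq:K1} or \eqref{eq:K2}, then $\sigma>1/2$ on $\R^n\times[0,\infty)$.
\end{proposition}

\subsection{The moving hypersurface}
Until the end of the proof of Proposition \ref{prop:sigma}, $C$ denotes constants that depend only on $n$. We rescale to $d=1$ by setting
\[
u(x,t)=\frac{G^\delta(dx,dt)}{d\delta},
\]
and we write $V,B$ for $V^\delta(dx,dt)$, $B^\delta(dx,dt)$. We regard $V,B$ as fields on $\R^{n+1}$ that are independent of $x_{n+1}$ and whose additional entries are zero. Under \eqref{eq:K1}, with $\eta=c_n$,
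\begin{equation}\label{eq:eta}
\|DV\|+\|B\|+\|DB\|+\|B_t+V\cdot DB\|\leq\eta.
\end{equation}
We will take $\eta\leq\min\{1/8,1/(2n)\}$.

Let $E_t=\{x_{n+1}>u(x,t)\}$ and $\Sigma_t=\partial E_t$. The outer normal is $\nu=(Du,-1)/\sqrt{1+|Du|^2}$. Equation \eqref{eq:approx} says that $\Sigma_t$ moves with normal velocity $\sigma+V\cdot\nu$, where
\begin{equation}\label{eq:sigma}
\sigma=1+b-\kappa,\qquad b=\nu\cdot B\nu .
\end{equation}
The initial surface $\Sigma_0$ is a hyperplane. All derivatives of $u$ of positive order are bounded on bounded time intervals. This justifies the integrations by parts against Gaussian weights below.

We parametrize $\Sigma_t$ so that its points move with velocity $Z=\sigma\nu+V$, and we write $\partial_t$ for the derivative along this motion.

\begin{lemma}\label{lem:evol}
Let $\xi=\big((DV\,e_i)\cdot\nu\big)e_i$. Then $\partial_t\,d\mu=(\sigma\kappa+\Div_\Sigma V)\,d\mu$, and
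\begin{equation}\label{eq:evol}
\partial_t\sigma=\Div_\Sigma(\nabla\sigma+\xi)+|A|^2\sigma+R,\qquad R=A_{ij}\,(DV\,e_i)\cdot e_j+\partial_tb .
\end{equation}
Under \eqref{eq:eta}, we have $|\xi|\leq\eta$ and $|R|\leq C\eta\,(1+|\sigma|+|A|+|\nabla\sigma|)$.
\end{lemma}

\begin{proof}
For any velocity $Z$, the first variation formulas are
\[
\partial_t\,d\mu=\Div_\Sigma Z\,d\mu,\qquad
\partial_t\nu=-(\nabla_{e_i}Z\cdot\nu)e_i,\qquad
\partial_t\kappa=\Div_\Sigma(\partial_t\nu)-A_{ij}\nabla_{e_i}Z\cdot e_j .
\]
For $Z=\sigma\nu+V$, they give the formula for $d\mu$, the identity $\partial_t\nu=-\nabla\sigma-\xi$, and
\[
\partial_t\kappa=-\Div_\Sigma(\nabla\sigma+\xi)-|A|^2\sigma-A_{ij}(DV\,e_i)\cdot e_j .
\]
Together with \eqref{eq:sigma}, this is \eqref{eq:evol}. The bound on $R$ follows from
\[
\partial_tb=\nu\cdot\big(B_t+V\cdot DB+\sigma\,\nu\cdot DB\big)\nu-2B\nu\cdot(\nabla\sigma+\xi).\qedhere
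\]
\end{proof}

\subsection{Gaussian weights carried by the fluid}
In this subsection we assume \eqref{eq:eta}. For $s>0$ and $Y\in\R^{n+1}$, let
\[
\Gamma_s(Y)=(4\pi s)^{-n/2}e^{-|Y|^2/(4s)}.
\]
By a \emph{kernel} we mean a function
\[
\rho(X,t)=\Gamma_{s(t)}(X-\gamma(t)),\qquad\text{where}\quad\dot\gamma=V(\gamma,t),\quad\dot s=-1-2\eta s .
\]
The term $-2\eta s$ compensates for the deformation caused by the flow.

\begin{lemma}\label{lem:kernel}
Every kernel satisfies $\partial_t(\rho\,d\mu)\leq(2\rho-\Delta\rho)\,d\mu$ on $\Sigma_t$.
\end{lemma}

\begin{proof}
Put $Y=X-\gamma(t)$ and $\theta=-Y\cdot\nu/(2s)$, so that $D\rho\cdot\nu=\theta\rho$. We have
\[
\partial_t\rho=-(1+2\eta s)\,\partial_s\Gamma_s+\sigma\theta\rho+D\rho\cdot\big(V(X,t)-V(\gamma,t)\big).
\]
The last term is at most $\eta\rho|Y|^2/(2s)$, while
\[
-2\eta s\,\partial_s\Gamma_s=n\eta\rho-\eta\rho\frac{|Y|^2}{2s}.
\]
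Hence $\partial_t\rho\leq-\partial_s\Gamma_s+\sigma\theta\rho+n\eta\rho$. Next,
\[
\Delta\rho=D^2\rho(e_i,e_i)-\kappa\theta\rho=\partial_s\Gamma_s-\theta(\theta+\kappa)\rho .
\]
Since $\Div_\Sigma V\leq n\eta$, Lemma \ref{lem:evol} yields
\[
\partial_t(\rho\,d\mu)\leq\Big(-\Delta\rho+\big[(\theta+\kappa)(\sigma-\theta)+2n\eta\big]\rho\Big)d\mu .
\]
Finally, $(\theta+\kappa)(\sigma-\theta)\leq(\kappa+\sigma)^2/4=(1+b)^2/4\leq1$, and $2n\eta\leq1$.
\end{proof}

A front that advances through the fluid sweeps out volume, and so it cannot have large area.

\begin{lemma}\label{lem:area}
There is $\Theta=\Theta(n)$ with the following property. If $\sigma\geq1/2$ for $0\leq t\leq t_1$, then
\[
\int_{\Sigma_{t_1}}\Gamma_{s_1}(X-X_1)\,d\mu\leq\Theta\qquad\text{for all }X_1\in\R^{n+1},\ s_1\in(0,4].
\]
\end{lemma}

\begin{proof}
Take the kernel with $\gamma(t_1)=X_1$ and $s(t_1)=s_1$, and set $I(t)=\int_{\Sigma_t}\rho\,d\mu$ for $t\leq t_1$. By Lemma \ref{lem:kernel}, $I'\leq2I$. If $t_1\leq2$, then $I(t_1)\leq e^4I(0)\leq e^4$, because $\Sigma_0$ is a hyperplane.

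Suppose $t_1>2$. On $[t_1-2,t_1-1]$ we have $1\leq s\leq10$. On this interval $J(t)=\int_{E_t}\rho\,dX$ satisfies $0\leq J\leq C$. As $\Div V=0$,
\[
J'(t)=\int_{\Sigma_t}\sigma\rho\,d\mu+\int_{E_t}(\rho_t+V\cdot D\rho)\,dX ,
\]
where $\rho_t$ is the derivative at fixed $X$. Moreover,
\[
|\rho_t+V\cdot D\rho|=\big|\dot s\,\partial_s\Gamma_s+D\rho\cdot(V(X,t)-V(\gamma,t))\big|\leq C(1+|X-\gamma|^2)\rho .
\]
Thus $J'\geq I/2-C$. It follows that $I(t)\leq C$ for some $t\in[t_1-2,t_1-1]$, and then $I(t_1)\leq e^4C$.
\end{proof}

\subsection{Proof of the estimate}

\begin{proof}[Proof of Proposition \ref{prop:sigma}]
At $t=0$ we have $\sigma=1+b>3/4$. Suppose that the claim is false. Since $\sigma$ is periodic in $x$, there are a first time $t_0>0$ and a point $X_0\in\Sigma_{t_0}$ at which $\sigma=1/2$.

\medskip
\noindent{\bf Case 1: \eqref{eq:K2} holds.} Here $b=0$, and
\[
\Div_\Sigma\xi=D^2V(e_i,e_i)\cdot\nu-\kappa\,\nu\cdot S\nu+A_{ij}\,Se_i\cdot e_j .
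\]
At $(X_0,t_0)$ we have $\partial_t\sigma\leq0$ and $\Delta\sigma\geq0$. Using $|\kappa|\leq\sqrt n|A|$ in \eqref{eq:evol}, we get
\[
\tfrac12|A|^2\leq3\sqrt n\,\|S\|\,|A|+n\|D^2V\|.
\]
At this point $\kappa=1/2$, so $|A|\geq1/(2\sqrt n)$. Dividing by $|A|^2/2$ gives $1\leq12n\|S\|+8n^2\|D^2V\|$. This contradicts \eqref{eq:K2}, which has been rescaled to $d=1$.

\medskip
\noindent{\bf Case 2: \eqref{eq:K1} holds.} Let $\rho$ be the kernel with $\gamma(t_0)=X_0$ and $s(t_0)=0$. We work with $\max\{0,t_0-1\}\leq t<t_0$, where
\[
t_0-t\leq s(t)\leq2(t_0-t).
\]
For an integer $\ell\geq128n$ to be chosen, put
\[
\psi(r)=\big(\tfrac34-r\big)_+^\ell,\qquad Q(t)=\int_{\Sigma_t}\psi(\sigma)\rho\,d\mu .
\]
Since $\sigma\geq1/2$ up to time $t_0$, the values of $\psi,\psi',\psi''$ at $\sigma$ satisfy
\begin{equation}\label{eq:psi}
\psi\leq4^{-\ell},\qquad4\ell\psi\leq-\psi'\leq\psi''\leq\ell^2 .
\end{equation}
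By Lemmas \ref{lem:evol} and \ref{lem:kernel} and integration by parts,
\begin{equation}\label{eq:Q}
Q'\leq2Q+\int_{\Sigma_t}\Big[\psi'\big(|A|^2\sigma+R\big)-\psi''\big(|\nabla\sigma|^2+\xi\cdot\nabla\sigma\big)\Big]\rho\,d\mu-\int_{\Sigma_t}\psi'\,\xi\cdot\nabla\rho\,d\mu .
\end{equation}

The integrands vanish unless $1/2\leq\sigma<3/4$. At such points $\kappa=1+b-\sigma\geq1/8$, and the Cauchy--Schwarz inequality gives
\[
|A|^2\geq\frac{\kappa^2}{n}\geq\frac1{64n}.
\]
Hence, if $\eta$ is small depending only on $n$,
\[
|A|^2\sigma+R\geq\tfrac12|A|^2-C\eta(1+|A|)-C\eta|\nabla\sigma|\geq\frac1{256n}-C\eta|\nabla\sigma| .
\]
By \eqref{eq:psi}, the expression in square brackets in \eqref{eq:Q} is at most
\[
-\frac{\ell}{64n}\psi+\psi''\big(C\eta|\nabla\sigma|-|\nabla\sigma|^2\big)\leq-\frac{\ell}{64n}\psi+C\ell^2\eta^2 .
\]
For the last integral in \eqref{eq:Q}, we use $|\nabla\rho|\leq Cs^{-1/2}\Gamma_{2s}(X-\gamma)$ and $2s\leq4$. Lemma \ref{lem:area} now gives
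\begin{equation}\label{eq:ODE}
Q'(t)\leq-\Big(\frac{\ell}{64n}-2\Big)Q(t)+C\ell^2\eta\,(t_0-t)^{-1/2}.
\end{equation}

If $t_0\leq1$, then $Q(0)=0$. If $t_0>1$, then $Q(t_0-1)\leq4^{-\ell}\Theta$. Also, $Q(t)\to\psi(1/2)=4^{-\ell}$ as $t\uparrow t_0$, because the surfaces are smooth and $|\gamma(t)-X_0|=O(t_0-t)$. Integrating \eqref{eq:ODE}, we obtain in both cases
\[
4^{-\ell}\leq e^{2-\ell/(64n)}\,\Theta\,4^{-\ell}+C\ell^2\eta .
\]
First choose $\ell=\ell(n)$ so that $e^{2-\ell/(64n)}\Theta\leq1/4$. Then choose $c_n=\eta$ so small that, in addition to the earlier requirements, $C\ell^2\eta\leq4^{-\ell}/4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:speed}]
Since $\sigma>0$, $G^\delta$ solves both \eqref{eq:approx} and the equation in which $\sigma$ is replaced by $\sigma_+$. By \eqref{eq:crude}, $|G^\delta-p\cdot x|\leq Lt$. So (V2) and (V3) show that $G^\delta\to G_p$ locally uniformly as $\delta\to0$, and that $G_p$ solves \eqref{eq:G} both with and without the cutoff. Proposition \ref{prop:sigma} also gives
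\begin{equation}\label{eq:sub}
G^\delta_t+\tfrac12|DG^\delta|+V^\delta\cdot DG^\delta\leq0,
\end{equation}
and this inequality passes to the limit in the viscosity sense.
\end{proof}

\section{Large time averages}\label{sec:average}

The next lemma turns \eqref{eq:sub} into an oscillation bound, which takes the place of the Lipschitz bound in \cite{MT}. Its proof follows the idea of \cite{CNS}.

\begin{lemma}\label{lem:mix}
There is $\tau_n>0$, depending only on $n$, with the following property. Let $\phi$ and $U$ be smooth on $\T^n\times[0,\infty)$, with $\Div U=0$ and $\phi_t+\frac12|D\phi|+U\cdot D\phi\leq0$. Then
\[
\max\phi(\cdot,t+\tau_n)\leq\min\phi(\cdot,t)\qquad\text{for all }t\geq0.
\]
\end{lemma}

\begin{proof}
Fix $t_0\geq0$ and $k>\min\phi(\cdot,t_0)$. Let $m(t)$ be the measure of $\{\phi(\cdot,t)>k\}\subset\T^n$, so that $m(t_0)<1$. If $\chi$ is smooth and nondecreasing, then $\Div U=0$ gives
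\[
\frac{d}{dt}\int_{\T^n}\chi(\phi)\,dx\leq-\frac12\int_{\T^n}|D\chi(\phi)|\,dx .
\]
Integrate in time and let $\chi$ increase to the indicator function of $(k,\infty)$. We use the lower semicontinuity of the total variation, Fatou's lemma, and the isoperimetric inequality on $\T^n$. For some $c=c(n)>0$ and all $t_1<t_2$, this gives
\[
m(t_2)-m(t_1)\leq-c\int_{t_1}^{t_2}\min\{m,1-m\}^{1-1/n}\,dt .
\]
In particular, $m$ is nonincreasing.

Let $\Phi(r)=\int_0^r\min\{z,1-z\}^{1/n-1}dz$, and note that $\Phi(1)<\infty$. The function $\Phi(m(t))$ is nonincreasing. Its derivative is at most $-c$ at almost every $t>t_0$ with $m(t)>0$. Hence $m(t_0+\tau_n)=0$ for $\tau_n=\Phi(1)/c$, and so $\phi(\cdot,t_0+\tau_n)\leq k$. We conclude by letting $k\downarrow\min\phi(\cdot,t_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:average}]
By \eqref{eq:sub}, Lemma \ref{lem:mix} applies to $\phi=v^\delta-Lt$ and $U=V^\delta$. Together with \eqref{eq:crude}, it gives
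\[
\max v^\delta(\cdot,t+\tau_n)\leq\min v^\delta(\cdot,t)+L\tau_n\leq\min v^\delta(\cdot,t+\tau_n)+2L\tau_n .
\]
For $t\leq\tau_n$, \eqref{eq:crude} alone gives $\osc v^\delta(\cdot,t)\leq2L\tau_n$. Let $\delta\to0$, and write $v=G_p-p\cdot x$ and $L_0=(\|V\|+2)|p|$. Then
\begin{equation}\label{eq:osc}
\osc v(\cdot,t)\leq2\tau_nL_0\qquad\text{for all }t\geq0,
\end{equation}
and \eqref{eq:crude} holds with $v,L_0$ in place of $v^\delta,L$.

Set $M_j=\max v(\cdot,jT)$ and $m_j=\min v(\cdot,jT)$ for $j\in\N$. By (V2) and the periodicity in time,
\[
M_{j+k}\leq M_j+M_k,\qquad m_{j+k}\geq m_j+m_k .
\]
By Fekete's lemma, $M_j/(jT)$ tends to its infimum and $m_j/(jT)$ tends to its supremum. The two limits agree by \eqref{eq:osc}, and we denote them by $-\ol H(p)$. Thus $|\ol H(p)|\leq L_0$ and
\[
m_j\leq-\ol H(p)jT\leq M_j .
\]
Using \eqref{eq:osc} at the times $jT$ and \eqref{eq:crude} in between, we get \eqref{eq:main} with $C=2(\tau_n+T)(\|V\|+2)$.

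By (V1), $G_{\lambda p}=\lambda G_p$ for $\lambda>0$, so $\ol H$ is positively homogeneous. By (V2), (V3) and the bound $|v|\leq L_0t$, the map $p\mapsto G_p(0,t)$ is continuous for each $t$. By \eqref{eq:main}, $-G_p(0,t)/t\to\ol H(p)$ locally uniformly in $p$. Hence $\ol H$ is continuous.

Finally, integrating \eqref{eq:sub} over $\T^n$ and using Jensen's inequality, we find
\[
\frac{d}{dt}\int_{\T^n}v^\delta\,dx\leq-\frac{|p|}{2}-p\cdot\int_{\T^n}V^\delta\,dx .
\]
Integrate over $[0,jT]$, let $\delta\to0$, divide by $jT$, and let $j\to\infty$. This gives $\ol H(p)\geq\langle V\rangle\cdot p+|p|/2$.
\end{proof}

\section{Homogenization and the inviscid limit}\label{sec:hom}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
By (V2), $|G_\ep|\leq\|g\|$. Let $G^*$ and $G_*$ be the upper and lower half-relaxed limits of $G_\ep$. For $\alpha>0$, choose a smooth $g_\alpha$ with bounded derivatives and $\|g-g_\alpha\|\leq\alpha$. For a large $C_\alpha$ independent of $\ep$, the functions $g_\alpha\pm(\alpha+C_\alpha t)$ are a supersolution and a subsolution. Hence $G^*(\cdot,0)=G_*(\cdot,0)=g$.

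We show that $G^*$ is a subsolution to \eqref{eq:eff}. Let $\varphi$ be smooth, and let $G^*-\varphi$ have a strict local maximum at $(x_0,t_0)$ with $t_0>0$. Write $p=D\varphi(x_0,t_0)$ and $q=\varphi_t(x_0,t_0)$. There are $\ep_j\to0$ and $(x_j,t_j)\to(x_0,t_0)$ such that $(x_j,t_j)$ maximizes $G_{\ep_j}-\varphi$ over a fixed neighborhood of $(x_0,t_0)$. Decompose
\[
x_j/\ep_j=k_j+y_j,\qquad t_j/\ep_j=l_jT+s_j,
\]
with $k_j\in\Z^n$, $l_j\in\Z$ and $(y_j,s_j)\in[0,1]^n\times[0,T]$. Passing to a subsequence, we may assume that $(y_j,s_j)\to(\bar y,\bar s)$. The functions
\[
U_j(y,s)=\frac{G_{\ep_j}\big(\ep_j(k_j+y),\ep_j(l_jT+s)\big)-G_{\ep_j}(x_j,t_j)}{\ep_j}
\]
solve \eqref{eq:G} for $s>-l_jT$, and $l_j\to\infty$. They satisfy $U_j(y_j,s_j)=0$. By the choice of $(x_j,t_j)$, we also have, locally uniformly in $(y,s)$,
\[
U_j(y,s)\leq p\cdot(y-\bar y)+q(s-\bar s)+o(1).
\]

Let $U$ be the upper half-relaxed limit of $\arctan U_j$. By (V1) and (V3), $U$ is a bounded subsolution to \eqref{eq:G} in $\R^n\times\R$, and
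\[
U(\bar y,\bar s)\geq0,\qquad U(y,s)\leq\arctan\big(p\cdot(y-\bar y)+q(s-\bar s)\big).
\]
Fix $m\in\N$. Starting at time $s=-mT$, we compare $U$ with the solution
\[
\arctan\big(G_p(y,s+mT)-p\cdot\bar y-q(\bar s+mT)\big).
\]
By (V2) and \eqref{eq:main},
\[
0\leq G_p(\bar y,\bar s+mT)-p\cdot\bar y-q(\bar s+mT)\leq C|p|-\big(q+\ol H(p)\big)(\bar s+mT).
\]
Letting $m\to\infty$ gives $q+\ol H(p)\leq0$, as required. The argument covers $p=0$ as well.

Reversing all inequalities shows that $G_*$ is a supersolution. Since $\ol H$ is continuous, the comparison principle for \eqref{eq:eff} gives $G^*\leq G_*$, and the convergence follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
In both cases,
\[
\Ka\leq2d\|DV\|+\begin{cases}0&\text{if }B=0,\\ d^2\big(\|DS\|+\|S_t+V\cdot DS\|\big)&\text{if }B=dS.\end{cases}
\]
So \eqref{eq:K1} holds for all small $d$.

Let $d_j\to0$ and $p_j\to p$, and let $\ol H_j$ be the effective burning velocity for $d=d_j$. The numbers $\ol H_j(p_j)$ are bounded. Let $\lambda$ be any of their limit points. By (V2) and (V3), the corresponding solutions $G_{p_j}$ converge locally uniformly to the solution $G^0$ of the inviscid equation with $G^0(x,0)=p\cdot x$. The constant in \eqref{eq:main} does not depend on $d$, so
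\[
|G^0(x,t)-p\cdot x+\lambda t|\leq C|p|\qquad\text{for all }x\in\R^n,\ t\geq0.
\]
Thus $\lambda$ is the inviscid effective burning velocity at $p$. As $p_j\to p$ was arbitrary, the convergence is locally uniform.
\end{proof}

\end{document}
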